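\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\indeg}{indeg}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Product formulas for arbitrary edge multiplicities]{Product formulas for flow polytopes with arbitrary edge multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume of the flow polytope of a complete multigraph with uniform edge multiplicities is given by a product formula. The Chan--Robbins--Yuen polytope and M\'esz\'aros's polytopes $\mathcal P_{m,n}$ are special cases. We remove the uniformity assumption. We color the vertices, let the multiplicities depend on the colors in any way, and form a square matrix of signed sums of volumes, indexed by the orderings of the colors. Its determinant is an explicit product of factorials, indexed by necklaces. For one color the matrix is $1\times1$ and we recover the known formula. The Narayana refinement of Morales and Shi and the volume formula for the Tesler polytope extend in the same way. Conversely, we prove that a single volume has a product formula in the multiplicities only when there is one color.
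\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

In this paper we extend the product formulas for volumes of flow polytopes of complete multigraphs from uniform edge multiplicities to arbitrary ones. In general the quantity that factors is a determinant of volumes, which has size one in the uniform case. We also show that individual volumes have no product formula in this generality.

Chan, Robbins and Yuen \cite{cry} conjectured that the flow polytope of the complete graph has a product of consecutive Catalan numbers as its volume. Zeilberger \cite{z} deduced this from the Morris constant term identity \cite{wm}, and Shyntas \cite{sh} has recently given a combinatorial proof. M\'esz\'aros \cite{m} placed this polytope in a family $\mathcal P_{m,n}$ with volumes
$$\prod_{i=m+1}^{m+n-1}\frac1{2i+1}\binom{m+n+i+1}{2i}$$
(we follow the indexing of the published version). Let $G_n^{a,b,c}$ be the graph with a source, a sink and $n$ inner vertices, in which each inner vertex is joined to the source by $a$ edges, to the sink by $b$ edges, and to each other inner vertex by $c$ edges. The volume of $\mathcal P_{m,n}$ is that of the flow polytope of $G_n^{m+2,1,1}$. Corteel, Kim and M\'esz\'aros \cite[Theorem 1.2]{ckm} showed that for all $a,b,c$,
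\begin{equation}\label{morris}
\vol\F_{G_n^{a+1,b+1,c}}=\prod_{k=1}^n\frac{\bigl(a+b+(2n-k-1)\frac c2\bigr)!\;\bigl(\frac c2\bigr)!}{\bigl(a+(k-1)\frac c2\bigr)!\;\bigl(b+(k-1)\frac c2\bigr)!\;\bigl(k\frac c2\bigr)!},
\end{equation}
where $x!=\Gamma(x+1)$. Morales and Shi \cite{ms} split \eqref{morris} into a sum of products, extending the refinement by Narayana numbers in \cite{cry,z,m}. All of these results treat the inner vertices alike. At the end of \cite{ckm2} it is asked which flow polytopes have product formulas for their volumes, and why.

We give the inner vertices colors. A vertex of color $p$ is joined to the source by $a_p$ edges, to the sink by $b_p$ edges, and to a vertex of color $q$ by $c_{pq}$ edges. These are arbitrary nonnegative integers, so the use of $n$ different colors imposes no condition on the multiplicities. Each ordering $u$ of the colors orients the graph. We add to the oriented graph a Hamiltonian path from source to sink which visits the colors in a second order $v$, and let $M_{u,v}$ be a signed sum of the resulting volumes. Our main result, Theorem \ref{main}, is the formula
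\begin{equation}\label{intro}
\det M=C\,\prod_{\omega}\left(\frac{\gamma_\omega!}{\alpha_\omega!\,\beta_\omega!}\right)^{w_\omega}.
\end{equation}
Here $\omega$ runs over necklaces of colors, the numbers $\alpha_\omega,\beta_\omega,\gamma_\omega$ are edge counts divided by the order of the symmetry group of $\omega$, the exponent $w_\omega$ is a multinomial coefficient, and $C$ is an explicit ratio of factorials depending only on the $c_{pq}$. For one color, \eqref{intro} is \eqref{morris}. The halves in \eqref{morris} come from the rotational symmetry of a necklace with equal beads. The proof does not use the Morris identity.

Theorem \ref{conv} is a converse. If at least two colors occur, then for no ordering is the volume a product of Gamma functions of affine forms in $a_p,b_p,c_{pq}$, even up to a rational factor. Together the two theorems answer the question of \cite{ckm2} for complete multigraphs whose multiplicities depend freely on a coloring.

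The closest relatives of \eqref{intro} are determinants of real hypergeometric integrals. Varchenko \cite{v} and Douai and Terao \cite{dt} evaluated such determinants for real hyperplane arrangements. When all colors are different, \eqref{intro} is a residue counterpart of their formula for the arrangement $x_i=0,1,x_j$. Markov, Tarasov and Varchenko \cite[Section 8]{mtv} give symmetrized versions which, in our language, have one color and several marked points. Felder, Markov, Tarasov and Varchenko \cite[Section 3]{fmtv} allow several repeated colors, but leave a factor depending on the exponents unevaluated. We know of no earlier evaluation for several repeated colors, and of no use of such determinants for flow polytopes. We do not rely on these results, but we borrow several ideas. The rational functions attached to paths are those of Schechtman and Varchenko \cite{sv}. Factoring a determinant through cyclic rotations appears in Zagier's work \cite{za}. The overall method is identification of factors \cite{kr}, and we find the constant by contracting an edge, as in the proofs of the Morris identity in \cite{bv2,ms}.

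The paper is organized as follows. Section \ref{sec:back} recalls the residue formula for volumes and fixes our notation for colors and necklaces. In Section \ref{sec:neck} we define the matrices of volumes and locate the zeros of their determinants. Section \ref{sec:main} contains the proof of \eqref{intro}. In Section \ref{sec:nar} we extend the Morales--Shi refinement to any number of colors, and in Section \ref{sec:net} we treat other net flows. Section \ref{sec:conv} is devoted to the converse.

\section{Background information}
\label{sec:back}

\subsection{Flow polytopes and residues}
Our graphs are loopless multigraphs on the vertices $s<1<\dots<n<t$, with each edge directed toward its larger end. The vertices $1,\dots,n$ are \textbf{inner}. The \textbf{flow polytope} $\F_G$ consists of the nonnegative weightings of the edges which are conserved at each inner vertex and have total outflow $1$ at $s$. If every inner vertex has an incoming and an outgoing edge, then $\vol\F_G$ denotes the normalized volume. Otherwise we put $\vol\F_G=0$.

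In the first case, a theorem of Postnikov--Stanley and Baldoni--Vergne (\cite{bv}; see also \cite[Theorem 1.1]{ms}) says that $\vol\F_G$ is the number of nonnegative integer flows on $G$ with net outflow $0$ at $s$ and $\indeg(i)-1$ at each inner vertex $i$. This is a value of the Kostant partition function of $G$. If all inner vertices have degree at least two, the statement holds in the second case as well, because no such flow exists.

Put $x_s=0$ and $x_t=1$. Let $\Res f$ be $(2\pi\ii)^{-n}\int f\,dx_1\cdots dx_n$, taken over circles $|x_i|=\rho_i$ with $0<\rho_1<\dots<\rho_n<1$. The number of flows above is the coefficient of $\prod_i x_i^{\indeg(i)-1}$ in $\prod_{(i,j)\in E(G)}(1-x_i/x_j)^{-1}$. Hence, if all inner vertices have degree at least two,
\begin{equation}\label{res}
\vol\F_G=\Res\prod_{(i,j)\in E(G)}\frac1{x_j-x_i}.
\end{equation}

For a sequence of distinct indices let
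$$\psi_z(i_1,\dots,i_k)=\frac1{(x_{i_2}-x_{i_1})\cdots(x_{i_k}-x_{i_{k-1}})(z-x_{i_k})},\qquad\psi_z(\emptyset)=1.$$
For disjoint sequences $\sigma,\sigma'$ there is the classical identity
\begin{equation}\label{shuffle}
\psi_z(\sigma)\psi_z(\sigma')=\sum_{\sigma''\text{ a shuffle of }\sigma,\sigma'}\psi_z(\sigma'').
\end{equation}
It follows by induction from $\frac1{(z-x)(z-y)}=\frac1{(z-x)(x-y)}+\frac1{(z-y)(y-x)}$, applied to the last variables of the two sequences.

\subsection{Colors and necklaces}
Let $I$ be a finite set of colors, and let $a_p$, $b_p$, $c_{pq}=c_{qp}$ be nonnegative integers for $p,q\in I$. We write $a\ge1$ if all $a_p\ge1$, and likewise for $b$ and $c$. For a word $u=u_1\cdots u_n$ over $I$, the graph $G_u$ has $a_{u_i}$ edges $(s,i)$, $b_{u_i}$ edges $(i,t)$, and $c_{u_iu_j}$ edges $(i,j)$ for $1\le i<j\le n$. Let
$$\Phi_u=\prod_{i=1}^n x_i^{a_{u_i}}(1-x_i)^{b_{u_i}}\prod_{1\le i<j\le n}(x_j-x_i)^{c_{u_iu_j}}.$$

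The \textbf{content} of a word, or of a set of inner vertices, is the vector $\mu\in\Z_{\ge0}^I$ counting the occurrences of each color. Write $|\mu|=\sum_p\mu_p$ and let $e_p$ be the unit vectors. Let $w(\mu)=|\mu|!/\prod_p\mu_p!$ be the number of words of content $\mu$, with $w(\mu)=0$ if $\mu$ has a negative entry. Then $\sum_pw(\mu-e_p)=w(\mu)$ for $\mu\neq0$.

Fix a content $\nu$ with $|\nu|=n$. For $\mu\le\nu$ put $a(\mu)=\sum_pa_p\mu_p$, $b(\mu)=\sum_pb_p\mu_p$, and
$$c(\mu)=\frac12\sum_{p,q}c_{pq}\mu_p\mu_q-\frac12\sum_pc_{pp}\mu_p,\qquad \bar c(\mu)=\sum_{p,q}c_{pq}\mu_p(\nu_q-\mu_q),$$
$$\alpha(\mu)=a(\mu)+c(\mu),\qquad\beta(\mu)=b(\mu)+c(\mu),\qquad\gamma(\mu)=a(\mu)+b(\mu)+c(\mu)+\bar c(\mu).$$
Let $u$ have content $\nu$, and let $S$ be a set of inner vertices of content $\mu$. Then $c(\mu)$, $\alpha(\mu)$ and $\beta(\mu)$ count the edges of $G_u$ inside $S$, $S\cup\{s\}$ and $S\cup\{t\}$, respectively, and $\gamma(\mu)$ counts the edges meeting $S$. We also write $\beta(S)$ for $\beta(\mu)$, and so on. Finally, put $D=a(\nu)+c(\nu)$.

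A \textbf{necklace} $\omega$ is a nonempty word up to rotation. Let $|\omega|$ be its length and $d_\omega$ the number of rotations which fix it. Let $\N(\mu)$ be the set of necklaces of content $\mu$. For $\omega\in\N(\mu)$ define
$$\alpha_\omega=\frac{\alpha(\mu)}{d_\omega},\qquad\beta_\omega=\frac{\beta(\mu)}{d_\omega},\qquad\gamma_\omega=\frac{\gamma(\mu)}{d_\omega},\qquad w_\omega=w(\nu-\mu).$$
Unless a range is given, sums and products over $\omega$ run over all necklaces of content at most $\nu$. Since $d_\omega$ divides every $\mu_p$, the number
$$\Delta_\omega=\gamma_\omega-\beta_\omega=\frac{a(\mu)+\bar c(\mu)}{d_\omega}$$
is a nonnegative integer. It does not depend on $b$.

\begin{lemma}\label{count}
We have $\sum_\omega w_\omega\Delta_\omega=w(\nu)D$.
\end{lemma}

\begin{proof}
The case $n\le1$ is clear, so let $n\ge2$. Since $\sum_{\omega\in\N(\mu)}1/d_\omega=w(\mu)/|\mu|$, the left side equals
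$$\sum_{k=1}^n\frac1k\sum_{|\mu|=k}w(\mu)w(\nu-\mu)\bigl(a(\mu)+\bar c(\mu)\bigr).$$
A uniformly random $k$-set of inner vertices has content $\mu$ with probability $w(\mu)w(\nu-\mu)/w(\nu)$. So the inner sum is $w(\nu)\bigl(\frac kna(\nu)+\frac{2k(n-k)}{n(n-1)}c(\nu)\bigr)$. Summing over $k$ gives the claim.
\end{proof}

\section{Volumes of flow polytopes and necklaces}
\label{sec:neck}

For a permutation $\pi=\pi_1\cdots\pi_n$ put $\pi_0=s$, $\pi_{n+1}=t$ and $u\pi=u_{\pi_1}\cdots u_{\pi_n}$. Let $G_u+\pi$ be obtained from $G_u$ by adding the $n+1$ edges $\{\pi_j,\pi_{j+1}\}$, each directed toward its larger end. The \textbf{volume matrix} $M=M_\nu(a,b)$ has rows and columns indexed, in the same order, by the words of content $\nu$. Its entries are
$$M_{u,v}=\sum_{\pi:\,u\pi=v}(-1)^{\des(\pi)}\vol\F_{G_u+\pi},$$
where $\des(\pi)$ is the number of descents. For $0\le h\le n$ define $M^{(h)}$ in the same way, except that the edge $\{\pi_h,\pi_{h+1}\}$ is not added and a descent in position $h$ is not counted. For $M^{(h)}$ we always assume $a\ge1$ or $b\ge1$, so that \eqref{res} applies. Let
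$$\phi_\pi=\prod_{j=0}^n\frac1{x_{\pi_{j+1}}-x_{\pi_j}},\qquad\phi^{(h)}_\pi=(x_{\pi_{h+1}}-x_{\pi_h})\,\phi_\pi.$$
By \eqref{res},
\begin{equation}\label{entries}
M_{u,v}=\Res\,\Phi_u^{-1}\sum_{u\pi=v}\phi_\pi,\qquad M^{(h)}_{u,v}=\Res\,\Phi_u^{-1}\sum_{u\pi=v}\phi^{(h)}_\pi.
\end{equation}
We use \eqref{entries} to define the entries for all $b\in\C^I$. For $n=0$ both matrices are $(1)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The entries of $M$ and $M^{(h)}$ are polynomials in $b$. Those of $M$ have degree at most $D$.
\item[(ii)] For nonnegative integer vectors $a,b$ we have $\det M(a,b)=\det M(b,a)$. If $a\ge1$ or $b\ge1$, then also $\det M^{(h)}(a,b)=\det M^{(n-h)}(b,a)$.
\item[(iii)] Let $c_p=(c_{pq})_{q\in I}$. For $n\ge1$ and $1\le h\le n$,
$$M_\nu(0,b)=\bigoplus_{p:\,\nu_p>0}M_{\nu-e_p}(c_p,b),\qquad M^{(h)}_\nu(0,b)=\bigoplus_{p:\,\nu_p>0}M^{(h-1)}_{\nu-e_p}(c_p,b).$$
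\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Phi_u^{-1}\phi_\pi$ is a homogeneous rational function of degree $-D-n$, independent of $b$, times the power series $(1-x_{\pi_n})^{-1}\prod_i(1-x_i)^{-b_{u_i}}$. Only the terms of degree $D$ of the series contribute to the residue. Their coefficients are polynomials in $b$ of degree at most $D$. Polynomiality for $\phi_\pi^{(h)}$ follows in the same way.

(ii) Reverse the order of the vertices. This preserves volumes, exchanges $a$ and $b$, and reverses both $u$ and $u\pi$. It replaces $\pi_j$ by $n+1-\pi_{n+1-j}$, which moves descents and the omitted edge from position $j$ to position $n-j$. So the two matrices differ by the same permutation of rows and columns.

(iii) If $a=0$, the term of $\pi$ has a pole at $x_1=0$ only when $\pi_1=1$, which forces $u_1=v_1$. The pole is simple. Taking its residue turns $(x_j-x_1)^{c_{u_1u_j}}$ into $x_j^{c_{u_1u_j}}$ and shortens the path by one edge.
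\end{proof}

For the rest of this section fix integers $a\ge1$ and $c\ge0$, and let $b\in\C^I$ vary. We treat two cases together:
$$
\begin{array}{lll}
A=M, & \delta=1, & \epsilon_k=1\text{ for all }k;\\
A=M^{(h)}\text{ with }c\ge1,\quad & \delta=0,\quad & \epsilon_k=1\text{ for }k\le n-h,\text{ and }\epsilon_k=0\text{ otherwise.}
\end{array}
$$
Fix $\pi$ and a nonempty set $S$ of inner vertices. Let $g(S)$ be the number of added edges inside $S\cup\{t\}$, and let $g'(S)$ be the number of added edges meeting $S$. Then
\begin{equation}\label{edges}
g(S)\le|S|-1+\epsilon_{|S|},\qquad g'(S)\ge|S|+\delta.
\end{equation}
Indeed, the added edges form a forest, so $g(S)\le|S|$, with equality only if $S$ lies in the component of $t$. For the second inequality, assign to each vertex of $S$ the next edge on the way to $t$, or on the way to $s$ if $t$ cannot be reached. These edges are distinct. When $A=M$, the edge preceding the first vertex of $S$ on the path is one more.

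We now open the circles in \eqref{entries}, one at a time. Let $f_{u,v}$ be the integrand of $A_{u,v}$. Let $R(\eta)$ be the ray $x=1-re^{\ii\eta}$, oriented by increasing $r>0$. On this ray we take $\log(1-x)=\log r+\ii\eta$, and on circles we use the principal branch. For $0\le k\le n$ choose
$$0<\rho_1<\dots<\rho_{n-k}<\tfrac12,\qquad\tfrac\pi6<\eta_{n-k+1}<\dots<\eta_n<\tfrac{11\pi}6.$$
Define
$$J^{(k)}_{u,v}=(2\pi\ii)^{-n}\int f_{u,v}\,dx_1\cdots dx_n,$$
where $x_i$ runs over $|x_i|=\rho_i$ for $i\le n-k$ and over $R(\eta_i)$ for $i>n-k$. The rays miss the disc $|x|\le\frac12$. Note that $J^{(0)}=A$.

\begin{lemma}\label{cont}
There is a nonempty open set $\Omega\subset\C^I$ on which all the integrals $J^{(k)}_{u,v}$ converge absolutely and do not depend on the radii and angles. They continue meromorphically to $\C^I$. The poles of $J^{(k)}$ lie on the hyperplanes
$$\beta(\mu)=j\ \text{ with }j+\epsilon_{|\mu|}\ge1,\qquad\text{and}\qquad\gamma(\mu)=j\ \text{ with }j+\delta\le0,$$
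where $j\in\Z$, $\mu\le\nu$ and $1\le|\mu|\le k$.
\end{lemma}

\begin{proof}
Consider the term of one permutation $\pi$, and write $x_i=1-r_ie^{\ii\eta_i}$ on the rays. Split the domain according to the linear order of the $k+1$ numbers consisting of the $r_i$ and $1$. On each piece use as coordinates the ratios $y_1,\dots,y_k\in(0,1)$ of consecutive numbers, the smaller over the larger. The gap measured by $y_l$ separates a nonempty set $S_l$ of at most $k$ indices from the number $1$. Call the gap lower or upper according as it lies below or above $1$. Then $r_i$ is the product of the $y_l$ with $i\in S_l$ if $r_i<1$, and the reciprocal of that product if $r_i>1$.

The rays have distinct directions and miss the disc. Therefore each of the factors $x_i$, $1-x_i$ and $x_j-x_i$ is a Laurent monomial in $y$ times a function which is smooth and nowhere zero on the product of $[0,1]^k$ and the circles. For a lower gap, $y_l$ occurs to the power $1$ in the factors belonging to edges inside $S_l\cup\{t\}$. For an upper gap, it occurs to the power $-1$ in the factors belonging to edges meeting $S_l$. It occurs in no other factor. After integration over the circles, the piece thus takes the form
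$$\int_{[0,1]^k}\Psi(y,b)\prod_{l=1}^ky_l^{L_l-1}\,dy,\qquad
L_l=\begin{cases}|S_l|-g(S_l)-\beta(S_l)&\text{for a lower gap,}\\ \gamma(S_l)+g'(S_l)-|S_l|&\text{for an upper gap,}\end{cases}$$
where $\Psi$ is smooth in $y$ and entire in $b$. This converges if all $L_l$ have positive real part. Repeated integration by parts continues it meromorphically, with poles only where some $L_l$ is a nonpositive integer. By \eqref{edges}, these hyperplanes are among those listed.

At the point $b_p=-\frac12\bigl(a_p+\sum_qc_{pq}\nu_q-c_{pp}\bigr)$ we have
$$-\beta(\mu)=\gamma(\mu)=\tfrac12\bigl(a(\mu)+\bar c(\mu)\bigr)>0\qquad\text{for all }0\ne\mu\le\nu.$$
So all $L_l$ are positive there, and we let $\Omega$ be a small neighborhood of this point. Let $b\in\Omega$, and fix all variables except $x_i$. Taking $S=\{i\}$, we see that for some $\theta>0$ the integrand is $O(|1-x_i|^{\theta-1})$ as $x_i\to1$ and $O(|x_i|^{-1-\theta})$ as $x_i\to\infty$. These bounds are uniform in closed sectors avoiding the other rays. By the theorems of Cauchy and Fubini, we may move the contours one at a time without changing the integral.
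\end{proof}

\begin{lemma}\label{rot}
For $1\le k\le n$ we have $J^{(k-1)}=B_kJ^{(k)}$, where $B_k$ is a square matrix with
$$\det B_k=\pm\prod_{|\omega|=k}\bigl(1-e^{2\pi\ii\beta_\omega}\bigr)^{w_\omega}.$$
\end{lemma}

\begin{proof}
It is enough to take $b\in\Omega$. Let $m=n-k+1$, so that $x_m$ runs over the largest circle in $J^{(k-1)}$. Choose the angles $\eta_{m+1},\dots,\eta_n$ in $(\frac\pi2,\frac{3\pi}2)$. In the half-plane $\operatorname{Re}x_m\le1$, the only singularities other than $x_m=1$ are $0,x_1,\dots,x_{m-1}$, and they lie inside the circle. By the bounds at the end of the previous proof, we may replace the circle by $R(-\frac\pi2)-R(\frac\pi2)$.

The ray $R(\frac\pi2)$ contributes $-J^{(k)}_{u,v}$. The ray $R(-\frac\pi2)$ is the ray $R(\frac{3\pi}2)$ with a different branch, and changing the branch produces the factor $e^{2\pi\ii b_{u_m}}$. Now $x_m$ has the largest angle, so we move it to the end of the list of variables. This replaces $u$ by
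$$u'=u_1\cdots u_{m-1}u_{m+1}\cdots u_nu_m.$$
The sum over $\pi$ in $f_{u,v}$ becomes the corresponding sum in $f_{u',v}$, and $\Phi_u$ becomes $\Phi_{u'}$ times $(-1)^{\sum_{j>m}c_{u_mu_j}}$. Hence
$$J^{(k-1)}_{u,v}=z_uJ^{(k)}_{u',v}-J^{(k)}_{u,v},\qquad z_u=\exp 2\pi\ii\Bigl(b_{u_m}+\frac12\sum_{j>m}c_{u_mu_j}\Bigr).$$
This defines $B_k$. Up to sign, $\det B_k$ is the product of $1-\prod_{u\in O}z_u$ over the cycles $O$ of the permutation $u\mapsto u'$.

A cycle is given by a necklace $\omega$ of length $k$ and a prefix, for which there are $w_\omega$ choices. Let $\mu$ be the content of $\omega$. Over $k$ successive rotations, each of the last $k$ letters occupies position $m$ once. So the expressions in parentheses add up to $b(\mu)+c(\mu)=\beta(\mu)$. These $k$ rotations traverse $O$ exactly $d_\omega$ times. Thus the sum over $O$ is $\beta_\omega$, and $\prod_{u\in O}z_u=e^{2\pi\ii\beta_\omega}$.
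\end{proof}

\begin{proposition}\label{div}
The polynomial $\det A\in\C[b]$ is divisible by
$$\Pi(b)=\prod_\omega\left(\frac{\Gamma(\gamma_\omega+\delta)}{\Gamma(\beta_\omega+\epsilon_{|\omega|})}\right)^{w_\omega}=\prod_\omega\ \prod_{j=\epsilon_{|\omega|}}^{\Delta_\omega+\delta-1}(\beta_\omega+j)^{w_\omega}.$$
\end{proposition}

\begin{proof}
Let $H$ be a hyperplane on which $\Pi$ vanishes. Let $O_H$ be the set of necklaces $\omega$ which contribute a factor $\beta_\omega+j$ vanishing on $H$. Then $\Pi$ vanishes along $H$ to order $\sum_{\omega\in O_H}w_\omega$. Choose a necklace in $O_H$ of the greatest length $k$, and let $\mu$ be its content. By Lemma \ref{rot},
$$\det A=\det B_1\cdots\det B_k\cdot\det J^{(k)}.$$
For $\omega\in O_H$ the function $\beta_\omega$ is an integer constant on $H$. So $\det B_1\cdots\det B_k$ vanishes along $H$ to order at least $\sum_{\omega\in O_H}w_\omega$. It remains to show that $H$ is not one of the polar hyperplanes of $J^{(k)}$ listed in Lemma \ref{cont}.

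Such a hyperplane can equal $H$ only if its content is $\kappa\mu$ with $0<\kappa\le1$. The range of $j$ in $\Pi$ shows that on $H$
\begin{equation}\label{onH}
\beta(\mu)+\epsilon_k\le0<\gamma(\mu)+\delta.
\end{equation}
This rules out $\kappa=1$. For $\kappa<1$, note that
$$c(\kappa\mu)=\kappa\,c(\mu)-\tfrac12\kappa(1-\kappa)\sum_{p,q}c_{pq}\mu_p\mu_q,$$
while $\beta-c$ and $\gamma+c$ are linear functions of the content. Hence $\beta(\kappa\mu)\le\kappa\beta(\mu)$ and $\gamma(\kappa\mu)\ge\kappa\gamma(\mu)$, and both inequalities are strict if $c\ge1$. In either of our two cases, \eqref{onH} now gives $\beta(\kappa\mu)<0<\gamma(\kappa\mu)+\delta$ on $H$. So $H$ is not on the list.
\end{proof}

\section{Determinants equal to $C_\nu\prod_\omega\bigl(\gamma_\omega!/(\alpha_\omega!\,\beta_\omega!)\bigr)^{w_\omega}$}
\label{sec:main}

For a content $\mu$ with $|\mu|\ge2$ let
\begin{equation}\label{X}
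X(\mu)=\frac{\displaystyle\prod_{\omega\in\N(\mu)}\bigl(c(\mu)/d_\omega\bigr)!}{\displaystyle\prod_{p:\,\mu_p>0}\ \prod_{\omega\in\N(\mu-e_p)}\bigl(c(\mu)/d_\omega\bigr)!}.
\end{equation}

\begin{theorem}\label{main}
For every content $\nu$ with $|\nu|=n$, and all nonnegative integers $a_p$, $b_p$, $c_{pq}$,
$$\det M_\nu=C_\nu\prod_\omega\left(\frac{\gamma_\omega!}{\alpha_\omega!\,\beta_\omega!}\right)^{w_\omega},\qquad\text{where}\quad C_\nu=\prod_{\mu\le\nu,\ |\mu|\ge2}X(\mu)^{(n-|\mu|+1)\,w(\nu-\mu)}.$$
\end{theorem}

\begin{proof}
Fix $c$, and let $F_\nu(a,b)$ be the product over $\omega$. It is symmetric in $a$ and $b$, and positive for $a,b\ge0$. For fixed $a$ it is a polynomial in $b$, and its degree is $w(\nu)D$ by Lemma \ref{count}.

Let $a\ge1$. By Proposition \ref{div}, $F_\nu$ divides $\det M_\nu$ in $\C[b]$. By Lemma \ref{basic}(i), the degree of $\det M_\nu$ is at most $w(\nu)D$. So $\det M_\nu/F_\nu$ does not depend on $b$. By Lemma \ref{basic}(ii), this ratio does not depend on $a$ when $b\ge1$. It therefore equals a constant $C'_\nu$ for all $a\ge1$ and $b\ge0$. For fixed $b\ge0$, both $\det M_\nu$ and $F_\nu$ are polynomial functions of $a\in\Z_{\ge0}^I$, again by symmetry. Hence $\det M_\nu=C'_\nu F_\nu$ for all $a,b\ge0$.

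To find the constant, put $a=0$. With $p$ running over the colors that occur in $\nu$, Lemma \ref{basic}(iii) gives
$$C'_\nu\,F_\nu(0,b)=\prod_pC'_{\nu-e_p}\,F_{\nu-e_p}(c_p,b).$$
For $\mu\le\nu-e_p$, the numbers $\beta(\mu)$ and $\gamma(\mu)$ are the same for the data $(\nu-e_p,c_p,b)$ as for $(\nu,0,b)$. We have $\sum_pw(\nu-e_p-\mu)=w(\nu-\mu)$ for $\mu\ne\nu$, and $\gamma(\nu)=\beta(\nu)$ when $a=0$. So all the factors $\gamma_\omega!/\beta_\omega!$ cancel. On the left $\alpha(\mu)=c(\mu)$, which is zero if $|\mu|=1$. In the factor of $p$ on the right, $\alpha(\mu)=c(\mu+e_p)$. What remains is
$$C'_\nu=\prod_pC'_{\nu-e_p}\prod_{\mu\le\nu,\ |\mu|\ge2}X(\mu)^{w(\nu-\mu)},\qquad C'_0=1.$$
The numbers $C_\nu$ satisfy the same recursion, so $C'_\nu=C_\nu$.
\end{proof}

We record the two extreme cases.

\begin{corollary}
For one color, Theorem \ref{main} is formula \eqref{morris}. In particular, it gives the volumes of the polytopes $\mathcal P_{m,n}$.
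\end{corollary}

\begin{proof}
We have $\phi^{(h)}_\pi=(-1)^h\psi_0(\pi_h,\dots,\pi_1)\,\psi_1(\pi_{h+1},\dots,\pi_n)$. So \eqref{shuffle} gives
\begin{equation}\label{sym}
\sum_\pi\phi^{(h)}_\pi=\sum_{|S|=h}\ \prod_{i\in S}\frac1{x_i}\prod_{i\notin S}\frac1{1-x_i}.
\end{equation}
Since $\sum_h\phi_\pi^{(h)}=\phi_\pi$, it follows that $\sum_\pi\phi_\pi=\prod_ix_i^{-1}(1-x_i)^{-1}$. By \eqref{res}, the only entry of $M$ is $\vol\F_{G_n^{a+1,b+1,c}}$.

There is one necklace of each length $k\le n$. It has $d_\omega=k$ and $w_\omega=1$, and
$$\alpha_\omega=a+(k-1)\tfrac c2,\qquad\beta_\omega=b+(k-1)\tfrac c2,\qquad\gamma_\omega=a+b+(2n-k-1)\tfrac c2.$$
Finally, $X(k)=((k-1)\frac c2)!/(k\frac c2)!$, so $C_\nu=\prod_{k=1}^n(\frac c2)!/(k\frac c2)!$.
\end{proof}

\begin{corollary}\label{distinct}
Let $G$ be any loopless multigraph on $\{s,1,\dots,n,t\}$ without edges from $s$ to $t$. Give its inner vertices different colors. Then each entry of the $n!\times n!$ matrix $M$ is a single volume up to sign, and
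$$\det M=\prod_{|S|\ge1}\left(\frac{\gamma(S)!}{\alpha(S)!\,\beta(S)!}\right)^{(|S|-1)!\,(n-|S|)!}\ \prod_{|S|\ge2}\bigl(c(S)!\bigr)^{-(|S|-2)!\,(n-|S|+1)!},$$
where $S$ runs over sets of inner vertices.
\end{corollary}

\begin{proof}
A set of $k$ different colors carries $(k-1)!$ necklaces, each with $d_\omega=1$.
\end{proof}

For example, take two vertices with $a=(2,1)$, $b=(1,2)$ and $c_{12}=1$. Then
$$\det M=\det\begin{pmatrix}71&-18\\-1&18\end{pmatrix}=1260=\frac{4!}{2!\,1!}\cdot\frac{4!}{1!\,2!}\cdot\frac{7!}{4!\,4!}.$$
For the words $ppq$, $pqp$, $qpp$, with all multiplicities equal to $1$, we get
$$\det\begin{pmatrix}168&-28&0\\-28&196&-28\\0&-28&168\end{pmatrix}=5268480=\frac{\bigl(\frac12!\bigr)^2}{\frac32!}\cdot(4!)^2\cdot4!\cdot\frac{\frac72!}{\bigl(\frac32!\bigr)^2}\cdot\frac{7!}{(3!)^2}\cdot\frac{9!}{(6!)^2}.$$
The first factor is $C_\nu$. The others come from the necklaces $p$, $q$, $pp$, $pq$ and $ppq$.

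\section{A Narayana refinement for any number of colors}
\label{sec:nar}

The identity $\sum_h\phi^{(h)}_\pi=\phi_\pi$ shows that $M=\sum_{h=0}^nM^{(h)}$. We prove that the determinant of each summand is a product too. Let $Y(\mu)$ be the expression \eqref{X} with the factorial signs deleted. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false.

\begin{theorem}\label{nar}
For integers $a\ge0$, $b\ge1$, $c\ge1$ and $0\le h\le n$,
$$\frac{\det M_\nu^{(h)}}{\det M_\nu}=C^{(h)}_\nu\prod_\omega\left(\frac{\alpha_\omega^{[|\omega|>h]}\,\beta_\omega^{[|\omega|>n-h]}}{\gamma_\omega}\right)^{w_\omega},$$
where
$$C^{(h)}_\nu=\prod_{\mu\le\nu,\ |\mu|\ge2}Y(\mu)^{-\min(h,\;n-h,\;|\mu|-1,\;n-|\mu|+1)\,w(\nu-\mu)}.$$
\end{theorem}

\begin{proof}
First let $a\ge1$. By Lemma \ref{count}, the divisor $\Pi$ of $\det M^{(h)}$ given by Proposition \ref{div} has degree
\begin{equation}\label{deg}
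w(\nu)D-\sum_{|\omega|\le n-h}w_\omega.
\end{equation}
We claim that \eqref{deg} is also an upper bound for the degree of $\det M^{(h)}$.

Order the colors. Every word is uniquely a concatenation $\ell_1\cdots\ell_r$ of weakly decreasing Lyndon words. By Radford's theorem, the shuffle products of the corresponding sequences $\ell_1,\dots,\ell_r$ form a basis of the rational span of all words \cite[Theorem 6.1]{re}. Write each column index as $v=v'v''$, where $v'$ has length $h$. Replace $v''$ by the shuffle product of its Lyndon factors, and let $r(v)$ be the number of these factors. This is an invertible column operation which does not involve $b$.

By \eqref{shuffle}, the integrand in the new column $v$ is a sum of terms of the form
$$\pm\,\Phi_u^{-1}\,\psi_0(\sigma_0)\,\psi_1(\sigma_1)\cdots\psi_1(\sigma_{r(v)}),$$
where the sequences $\sigma_0,\dots,\sigma_{r(v)}$ partition the inner vertices and $\sigma_1,\dots,\sigma_{r(v)}$ are nonempty. Such a term is a homogeneous function of degree $-D-n+r(v)$ times a power series. As in Lemma \ref{basic}(i), its residue has degree at most $D-r(v)$ in $b$.

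Every necklace is represented by $\ell^d$ for a unique Lyndon word $\ell$ and a unique $d\ge1$. Suppose that $\omega=\ell^d$ has content $\mu$ and $|\omega|\le n-h$. Deleting $d$ copies of $\ell$ from the factorization of $v''$ is a bijection from the words $v$ in which $v''$ has at least $d$ factors $\ell$ to the words of content $\nu-\mu$. Hence $\sum_vr(v)=\sum_{|\omega|\le n-h}w_\omega$, and the claim follows.

Consequently, for $a\ge1$ the quotient of $\det M^{(h)}$ by
$$\prod_\omega\left(\frac{\Gamma(\gamma_\omega)}{\Gamma(\alpha_\omega+[|\omega|\le h])\,\Gamma(\beta_\omega+[|\omega|\le n-h])}\right)^{w_\omega}$$
does not depend on $b$. Apply this also to $M^{(n-h)}$ and use Lemma \ref{basic}(ii). The quotient is then constant for $a,b\ge1$. For fixed $b\ge1$, both the determinant and the product are polynomials in $a$, so their proportionality extends to $a\ge0$. Dividing by the formula of Theorem \ref{main} gives the stated identity, with some constant $\widetilde C^{(h)}_\nu$ in place of $C^{(h)}_\nu$. Moreover $\widetilde C^{(h)}_\nu=\widetilde C^{(n-h)}_\nu$.

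For $h\ge1$, put $a=0$ and apply Lemma \ref{basic}(iii) to both determinants. The factors $\beta_\omega$ and $\gamma_\omega$ cancel as in the proof of Theorem \ref{main}. The factors $\alpha_\omega$ are nonzero, since $c\ge1$, and they give
$$\widetilde C^{(h)}_\nu=\prod_{p:\,\nu_p>0}\widetilde C^{(h-1)}_{\nu-e_p}\prod_{\mu\le\nu,\ |\mu|>h}Y(\mu)^{-w(\nu-\mu)}.$$
By induction $\widetilde C^{(n)}_\nu=1$, and hence $\widetilde C^{(0)}_\nu=1$. The numbers $C^{(h)}_\nu$ have the same values at $h=0$. They also satisfy the same recursion, because
$$\min(h,n-h,k-1,n-k+1)=\min(h-1,n-h,k-1,n-k)+[k>h].\qedhere$$
\end{proof}

For one color, $Y(k)=(k-1)/k$ and $C^{(h)}_\nu=\binom nh$. By \eqref{sym}, the only entry of $M^{(h)}$ is the quantity $\Psi_n(n-h,a+1,b,c)$ of Morales and Shi, and Theorem \ref{nar} becomes their product formula for it \cite{ms}. For $a=0$ and $b=c=1$, this entry is the Narayana number $\frac1n\binom nh\binom n{h-1}$ times the product of the first $n-1$ Catalan numbers, as in \cite{m}.

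\section{Other net flows}
\label{sec:net}

Let $\lambda\in\Z_{>0}^I$. Delete the sink from $G_u+\pi$, and consider the polytope of nonnegative flows in which each inner vertex $i$ absorbs $\lambda_{u_i}$ units, all supplied by $s$. The polytope is empty if some inner vertex has no incoming edge, and otherwise it has dimension $D$. Define $M^\lambda$ as we defined $M$, using the normalized volumes of these polytopes. When all colors are different, both the multiplicities and the positive demands are arbitrary. For $\omega\in\N(\mu)$ let $\lambda_\omega=\sum_p\lambda_p\mu_p/d_\omega$.

\begin{corollary}\label{net}
For all nonnegative integers $a_p$ and $c_{pq}$,
$$\det M^\lambda=(D!)^{w(\nu)}\,C_\nu\prod_\omega\left(\frac{\lambda_\omega^{\Delta_\omega}}{\alpha_\omega!}\right)^{w_\omega}.$$
\end{corollary}

\begin{proof}
Apply the Lidskii volume formula \cite[Theorem 38]{bv} to the reversed graph. It says that the normalized volume is
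$$\Res\ \Bigl(\sum_i\lambda_{u_i}x_i\Bigr)^D\prod_{(i,j)}\frac1{x_j-x_i},$$
where the product is over the edges that remain after deleting $t$. This residue is zero when some inner vertex has no incoming edge.

Now consider the terms of degree $D$ in $x$ of the power series in the proof of Lemma \ref{basic}(i). Their part of degree $D$ in $b$ is $(\sum_ib_{u_i}x_i)^D/D!$. So $M^\lambda_{u,v}/D!$ is the homogeneous part of degree $D$ of the polynomial $M_{u,v}$, evaluated at $b=\lambda$. Comparing the parts of degree $w(\nu)D$ in Theorem \ref{main} gives the result.
\end{proof}

For one color this is \cite[Theorem 1.3]{ckm}. If moreover $a=0$ and $c=\lambda=1$, it is the formula of M\'esz\'aros, Morales and Rhoades \cite{mmr} for the volume of the Tesler polytope.

\section{Single volumes}
\label{sec:conv}

Fix a word $u$, and let $I$ be the set of its letters. Regard $V(\theta)=\vol\F_{G_u}$ as a function of the vector $\theta=(a,b,c)$ of positive integers. We say that $V$ \textbf{has a product formula} if
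$$V(\theta)=R(\theta)\prod_iz_i^{\theta_i}\prod_j\Gamma(L_j(\theta))^{\pm1},$$
where $R$ is a rational function, the $z_i$ are constants, and the $L_j$ are finitely many affine forms with rational coefficients. In that case there is an integer $N\ge1$ such that increasing any one coordinate of $\theta$ by $N$ multiplies $V$ by a rational function.

\begin{theorem}\label{conv}
The function $V$ has a product formula if and only if all letters of $u$ are equal.

More precisely, let $q\ne u_1$ be a letter of $u$, let $N\ge1$, and let $\theta^+$ be $\theta$ with $a_q$ increased by $N$. Then there are no nonzero polynomials $P,Q$ such that $Q(\theta)V(\theta^+)=P(\theta)V(\theta)$ for all positive integer vectors $\theta$.
\end{theorem}

\begin{proof}
For one color we have \eqref{morris}, so it suffices to prove the second statement. Suppose that $P$ and $Q$ exist. We show that a certain function of the maximum point of $\Phi_u$ would be rational, and then that it is not.

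\emph{Step 1.} For positive real $\theta$, the function $\log\Phi_u$ is strictly concave on the chamber $0<x_1<\dots<x_n<1$ and tends to $-\infty$ at its boundary. So it has a unique maximum point $\xi=\xi(\theta)$. This point depends continuously on $\theta$ and is unchanged when $\theta$ is scaled.

Let $\theta$ be integral, and let $\Phi_u$ have the parameters $\theta$. For an integer $T\ge1$, formula \eqref{res} gives
$$V(T\theta)=\Res\Phi_u^{-T},\qquad V((T\theta)^+)=\Res\Phi_u^{-T}\prod_{i:\,u_i=q}x_i^{-N}.$$
Compute both residues on the torus $x_i=\xi_ie^{\ii\vartheta_i}$. There $|\Phi_u(x)|\ge\Phi_u(\xi)$ by the triangle inequality. Since $b\ge1$, equality holds only at $x=\xi$. As $\xi$ is a nondegenerate maximum in the chamber, $\log\Phi_u(x)-\log\Phi_u(\xi)$ is a real positive definite quadratic form in $\vartheta$, up to an error $O(|\vartheta|^3)$. Laplace's method now gives
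$$\lim_{T\to\infty}\frac{V((T\theta)^+)}{V(T\theta)}=\prod_{i:\,u_i=q}\xi_i^{-N}.$$

Let $\widehat P$ and $\widehat Q$ be the top homogeneous parts of $P$ and $Q$. The limit is finite and nonzero. So $\deg P=\deg Q$, and
\begin{equation}\label{rat}
\widehat P(\theta)\prod_{i:\,u_i=q}\xi_i(\theta)^N=\widehat Q(\theta)
\end{equation}
at all positive integer points with $\widehat P\widehat Q\ne0$. By homogeneity and continuity, \eqref{rat} holds for all positive real $\theta$.

\emph{Step 2.} Let $p=u_1$. Obtain $\theta_\varepsilon$ from $\theta$ by keeping $a_p$, $b_p$ and $c_{pp}$, multiplying $a_q$ and $b_q$ by $\varepsilon$, and multiplying all other coordinates by $\varepsilon^2$. For these parameters
$$\log\Phi_u=E_0+\varepsilon E_1+\varepsilon^2E_2,$$
where each $E_j\le0$ extends continuously to the closed chamber, with values in $[-\infty,0]$. The function $E_0$ involves only the coordinates of color $p$. As a function of them it has a unique maximum point $0<z_1<\dots<z_r<1$. Put $z_0=0$ and $z_{r+1}=1$. The function $E_1$ is the sum of $a_q\log x_i+b_q\log(1-x_i)$ over the $i$ with $u_i=q$. Each summand is strictly concave, with its maximum at $\tau=a_q/(a_q+b_q)$.

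Let $y$ be any point of the open chamber whose coordinates of color $p$ are $z_1,\dots,z_r$. Compare the values of $\log\Phi_u$ at $y$ and at $\xi=\xi(\theta_\varepsilon)$. Since $E_1,E_2\le0$ and $E_0(\xi)\le E_0(y)$, we obtain
$$E_0(\xi)\ge E_0(y)+\varepsilon E_1(y)+\varepsilon^2E_2(y),\qquad E_1(\xi)\ge E_1(y)+\varepsilon E_2(y).$$
So at any limit point of $\xi(\theta_\varepsilon)$ as $\varepsilon\to0$, the coordinates of color $p$ are $z_1,\dots,z_r$, and $E_1$ is as large as possible subject to this. A coordinate of color $q$ which is preceded by exactly $j$ coordinates of color $p$ therefore tends to the point $\tau_j$ of $[z_j,z_{j+1}]$ nearest to $\tau$. If there are $m_j$ such coordinates, then
$$\lim_{\varepsilon\to0}\prod_{i:\,u_i=q}\xi_i(\theta_\varepsilon)^N=\prod_{j=0}^r\tau_j^{Nm_j}>0.$$

\emph{Step 3.} Let $P_0(\theta)$ and $Q_0(\theta)$ be the coefficients of the lowest powers of $\varepsilon$ in $\widehat P(\theta_\varepsilon)$ and $\widehat Q(\theta_\varepsilon)$. They are nonzero polynomials. By \eqref{rat} and Step 2,
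$$\prod_{j=0}^r\tau_j^{Nm_j}=\frac{Q_0(\theta)}{P_0(\theta)}\qquad\text{whenever }P_0(\theta)Q_0(\theta)\ne0.$$
Fix positive values of all coordinates other than $a_q$, in such a way that $P_0Q_0$ is not identically zero. This fixes the $z_j$. The left side then agrees with a single rational function of $\tau$ on $(0,1)$, outside a finite set. But on the interval $(z_j,z_{j+1})$ the left side is a positive constant times $\tau^{Nm_j}$. We have $m_0=0$, because $u_1=p$, and $m_j>0$ for some $j$, because $q$ occurs in $u$. So this rational function is constant on one interval and nonconstant on another, a contradiction.
\end{proof}

Theorem \ref{conv} lets all of the multiplicities $a_p$, $b_p$, $c_{pq}$ vary. It does not exclude product formulas for subfamilies in which some of them are held fixed, and such formulas do exist. For instance, if $c_{pq}=0$ for $p\ne q$, then the residue \eqref{res} is a product of one-color residues. We have not classified these subfamilies. Which of them have a product formula for a single volume?

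\end{document}
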